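# Dynamic networks and the iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest critical clusters of a dynamic Erdős–Rényi network, for every rate of link renewal and every lifetime distribution with an exponentially bounded tail. The mapping to directed percolation has suggested that the critical giant component scales with the network size $N$. We prove that the largest cluster exceeds this scale by an unbounded factor. (i) Throughout the critical window its size is $(\gamma+o(1))N\ln^*N$, where $\ln^*$ is the iterated logarithm and $\gamma$ is fixed by the amplitude of the survival probability. (ii) The $q$th largest cluster has size $(\gamma+o(1))N\ln^*(\sqrt N/q)$ for every $q=o(\sqrt N)$. (iii) The largest critical cluster reaches all but a vanishing fraction of the nodes. We also obtain the percolation threshold exactly.

---

In a static Erdős–Rényi network at criticality, the scale $N^{2/3}$ gives both the cutoff for a cluster grown from one seed and the size of the largest cluster [1]. Parshani *et al.* [2] argued that networks whose links change in time belong instead to the class of directed percolation (DP). From scaling arguments and simulations they found a cutoff time $N^{1/2}$ and a critical giant component of size $N$, for every rate $r$ of link renewal. Kivelä *et al.* [3] later identified the largest out-component as the quantity that limits spreading, and algorithms for estimating such components followed [4]. Mean-field theory and simulations have since supported DP exponents in many temporal networks [5]. The closest rigorous result that we know concerns the critical SIS epidemic on the complete graph, where an outbreak from $N^{1/2}$ prescribed seeds has size of order $N$ [6].

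These results do not determine the largest cluster, because in a dynamic network the clusters of different seeds overlap and are strongly dependent. We address three questions. (i) Where exactly is the threshold? (ii) How large are the largest clusters there, and does the answer depend on the dynamics? (iii) How much of the network can the best-placed seed reach?

Take $N$ nodes and discrete time. In every step, each pair of nodes receives a Poisson number of new links with mean $\langle k\rangle r/N$. A link born in step $b$ is alive in steps $b,\dots,d=b+\tau-1$. The lifetimes $\tau\ge1$ are independent, with any fixed law whose tail is exponentially bounded, and $r=1/E\tau$. This covers the Poisson lifetimes of Ref. [2]. Each link is retained for its whole life with probability $p$, so only $c=p\langle k\rangle$ matters. In each step a walker must use a retained link that is alive at its node, and it may finish the step at either end of that link. It can therefore wait at a node only until that node becomes isolated. Reference [2] leaves the waiting limit unspecified, and our rule is the adjacency rule of Ref. [3] with one step between contacts.

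As in Ref. [2], we unfold the network along a time axis. A *site* $(v,t)$ is node $v$ in layer $t$, and step $t$ leads from layer $t$ to layer $t+1$. We write $x\to y$ if a walk leads from site $x$ to site $y$. The law of this structure is invariant under time shifts, time reversal and permutations of the nodes. The $N$ sites of layer $0$ are the *sources*, and the *cluster* of a source is the set of sites that it reaches. Let $\xi_t$ be the set of nodes reached in layer $t$ from a fixed source, and let $Q(t)=P(\xi_t\neq\emptyset)$.

The survival probability $\lim_{t\to\infty}\lim_{N\to\infty}Q(t)$ is positive exactly when $p>p_c=c_*/\langle k\rangle$, where $c_*$ is the unique root in $(0,1)$ of [9]

$$
(1-c)(1-c+cr)=cr\,(D+cR),\qquad D=\sum_{n\ge0}\big(e^{c\alpha_n}-1\big),\qquad R=\sum_{n\ge1}\alpha_n. \tag{1}
$$

Here $\alpha_n=rE(\tau-n)^+$ is the probability that a link alive now is still alive $n$ steps later. For $r=1$ the equation reduces to $ce^c=1$.

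From now on $c=c_*+O(N^{-1/2})$. The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line, and "whp" means with probability tending to one. A cluster grown from one seed has the following DP properties, proved in notes [10,11]. They hold for $1\le t\le K\sqrt N$, with any fixed $K$.

- (a) $P\big((u,0)\to(v,t)\big)\le C/N+Ce^{-\kappa t}\,\mathbf 1_{u=v}$. In particular $E|\xi_t|\le C$.
- (b) $Q(t)\le C/t$, and $E(|\xi_0|+\dots+|\xi_t|)^m\le C_mt^{2m-1}$ for each integer $m\ge1$.
- (c) $E|\xi_t|\ge\kappa$ for $t\le\kappa\sqrt N$.
- (d) $P(|\xi_t|\ge z)=(A+o(1))/t$ whenever $t=o(\sqrt N)$ and $1\le z=o(t)$. The amplitude $A\in(0,\infty)$ depends only on the law of $\tau$.

Our main result concerns all the sources at once. Let $S_1\ge S_2\ge\dots\ge S_N$ be the sizes of their clusters, and let $\ln^*x$ be the number of logarithms needed to bring $x$ down to at most $1$. **For every rank $q=q(N)$ with $1\le q=o(\sqrt N)$,**

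$$
\boxed{\ \frac{S_q}{N\,\ln^*(\sqrt N/q)}\ \longrightarrow\ \gamma=\frac{A\ln2}{2}\quad\text{in probability.}\ } \tag{2}
$$

In particular the largest cluster has $(\gamma+o(1))N\ln^*N$ sites. To prove Eq. (2) we first study the union of all clusters, and then find how early a single cluster can fill this union. We write

$$
\Omega=\sqrt N/q,\qquad h=\ln^*\Omega,\qquad t_2=\lfloor\sqrt N/h\rfloor .
$$

We use two standard inequalities [7]. Increasing events are positively correlated (Harris). The probability that several increasing events occur through disjoint sets of links is at most the product of their probabilities (BK). We apply the latter in the manner of the tree-graph bounds of Aizenman and Newman [7].

A link $e$ is specified by its ends and its life span. It is present, independently of the others, with probability at most its Poisson mean $\nu_e$. Its sites are its two ends in layers $b,\dots,d+1$. A connection to or from $e$ means one to or from any of its sites in the time range considered. Let $e$ range over the links alive in step $s$. Summing (a) and (b) over the sites of $e$ gives, for each fixed $m$,

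$$
\sum_e\nu_e\tau_e^m\le CN,\qquad \sum_e\nu_e\tau_e^mP(x\to e)\le C,\qquad P(e\text{ is joined to layer }t)\le\frac{C\tau_e^2}{1+|t-s|}. \tag{3}
$$

Powers of $\tau_e$ therefore affect only constants.

A walk that uses a link twice could have stayed on it in between, so we always take walks that use each link in a single run of steps. Suppose that two such walks share a link, and let $e$ be the last shared link on the second walk. Then the first walk before $e$, the first walk after $e$ and the second walk after $e$ are link-disjoint. We call this *splitting at $e$*.

We begin with the set $F_t$ of nodes in layer $t$ that are reached from at least one source. By time reversal $P(v\in F_t)=Q(t)$. For $1\le s<t\le t'\le\sqrt N$,

$$
P(v\in F_t,\ w\in F_{t'})\le Q(t-s)Q(t'-s)+\frac Cs\Big(\frac tN+\mathbf 1_{v=w}\,e^{-\kappa(t'-t)}\Big). \tag{4}
$$

The first term covers the case in which the two walks are link-disjoint after layer $s$. Otherwise we split them at a link $e$, which is alive in some step of $[s,t)$. Its connection from layer $0$ costs $C\tau_e^2/s$. By (a), its connection to $(v,t)$ costs $C\tau_e(N^{-1}+\mathbf 1_{v\in e}\,e^{-\kappa(t-d)^+})$, and similarly for $(w,t')$. Summing the product against $\nu_e$ gives the second term.

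Taking $t=t'$ and $s=\lfloor t/2\rfloor$ yields $E|F_t|^2\le CN^2/t^2$. Next suppose that $t_1\to\infty$ and $\ell=\ln(t_2/t_1)\to\infty$, and let $X_v$ count the times $t\in(t_1,t_2]$ with $v\in F_t$. By (d), $EX_v=(A+o(1))\ell$. Equation (4) with $s=\lceil\delta t\rceil$ gives

$$
EX_v^2\le\frac{(A+o(1))^2\ell^2}{(1-\delta)^2}+\frac C\delta\Big(\frac{t_2^2}N+\ell\Big).
$$

Since $\delta>0$ is arbitrary,

$$
E\,(X_v/\ell-A)^2\to0. \tag{5}
$$

Times after $t_2$ contribute little. Put $T=\lceil\sqrt N\rceil$. A crossing of $2T$ consecutive steps requires a link that is alive in the middle step and is joined disjointly to the first and last layers. By Eq. (3) the probabilities of these events have a bounded sum, and each is $O(1/N)$. By Harris's inequality, there is no crossing with probability at least $\kappa$. Slabs separated by $T$ steps are independent, apart from links with $\tau>T$, which whp do not occur. Hence $P(F_{3KT}\neq\emptyset)\le(1-\kappa)^K+o(1)$. By (b), the layers between $t_2$ and $3KT$ contain on average at most $C_KN\ln h$ reached sites. Therefore

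$$
\frac1{Nh}\sum_{t>t_2}|F_t|\to0\quad\text{in probability.} \tag{6}
$$

We now prove the upper bound in Eq. (2). Fix $\varepsilon\in(0,1)$, and let $t_1$ be a power of two within a factor $2$ of $\sqrt N\,2^{-h/(2-\varepsilon)}$. By Eqs. (5) and (6), all clusters together have $(2\gamma/(2-\varepsilon)+o(1))Nh$ sites after layer $t_1$. It suffices to show that whp fewer than $q$ clusters have more than $CN$ sites up to that layer.

By (b) with large $m$, whp no cluster has more than $N$ sites up to time $N^{0.49}$. Also, whp no link alive in the first $N$ steps has $\tau>\ln^2N$. We cover the remaining times by intervals $(t,2t]$, where $t$ runs over the powers of two in $[N^{0.49}/2,\,t_1]$. For each such $t$ put $L=\sqrt N/t$.

The links reached from a source form a tree, as follows. A link is *entered* in the first step in which a walk from the source can use it. Its parent is a link that such a walk uses in the preceding step. The root is the source, which counts as entered in step $0$. Each line of descent carries a walk that uses only its own links, so different branches give link-disjoint connections.

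Call a link *long* if it or one of its descendants is alive in a step $\ge t$. A *fork* is a vertex of the tree with at least two long children. Define

$$
a_0=L^6,\qquad a_{j+1}=\exp\sqrt{a_j},
$$

and put $s_j=t/a_j$ if this exceeds $1$, and $s_j=0$ otherwise. The window $[s_{j+1},s_j)$ is *bad* if, in the tree of some source, one of two things happens:

- two forks on one line of descent are entered in the window;
- a fork with three long children is entered in the window.

Consider the first case, with the earlier fork $e$ entered in step $s$ and the later fork $f$. There are disjoint connections from layer $0$ to $e$, from $e$ to $f$, from $e$ to layer $t$, and twice from $f$ to layer $t$. By Eq. (3), the sum over $e$ together with its connection from layer $0$ gives $CN/(1+s)$. This factor accounts for all sources at once, and it also covers the $N$ choices in which $e$ is a root. The sum over $f$ gives $Cs_j$, and the three connections to layer $t$ give $C/t^3$. The second case is the same without the factor $s_j$. Thus

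$$
P(\text{window }j\text{ is bad})\le\frac{CNs_j}{t^3}\sum_{s_{j+1}\le s<s_j}\frac1{1+s}\le\frac{CL^2}{a_j}\ln a_{j+1}=\frac{CL^2}{\sqrt{a_j}}. \tag{7}
$$

The middle inequality also holds when $s_{j+1}=0$, since then $a_{j+1}\ge t$. The sum over $j$ is at most $C/L$, and the further sum over $t$ tends to zero. So whp no window is bad.

The first $h$ windows leave only $[0,s_h)$ uncovered. Since $a_{j+1}^{1/4}\ge\exp(a_j^{1/4})$, we have $a_h\ge\max(L^6,\Omega^4)\ge L^3\Omega^2$. By Eq. (3), the expected number of sources with a fork entered before $s_h$ is at most

$$
CNs_h/t^2\le Cq/(L^2\Omega).
$$

Summing over $t$, we find that whp fewer than $q$ sources have such a fork for any $t$.

For every other source, a line of descent meets at most $h$ forks before $s_0$, and each has exactly two long children. The part of the cluster in $(t,2t]$ therefore descends from at most $2^h$ links, namely the last ones entered before $s_0$ on these lines. Each is alive in step $\lceil s_0\rceil-1$ and is joined to layer $0$ disjointly from its descendants. By Eq. (3), (b) and Markov's inequality, the probability that any such link leads through its descendants to more than $L^\varepsilon t^2$ sites up to layer $2t$ is at most

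$$
\frac{C_mN}{s_0}\,\frac{t^{2m-1}}{(L^\varepsilon t^2)^m}=C_mL^{8-\varepsilon m}. \tag{8}
$$

For $m\ge9/\varepsilon$ the sum over $t$ again tends to zero. Each of these clusters thus has at most $2^hL^{\varepsilon-2}N$ sites in $(t,2t]$. These bounds form a geometric series whose sum is at most $CN$, by the choice of $t_1$. Letting $\varepsilon\to0$ proves the upper bound.

For the lower bound we show that a doubling really occurs in each window of a similar tower. Call a walk *fresh* if it uses no link born before its first step. For a set $Y$ in layer $0$, let $\Phi_n(Y)$ be the set reached in layer $n$ by fresh walks. It is independent of all links born before step $0$. We claim that if $C\le n\le\kappa\sqrt N$, $2\le m\le\sqrt N$ and $|Y|,|Y'|\ge m$, then

$$
P\big(|\Phi_n(Y)|<\kappa m\big)\le Cn/m, \tag{9}
$$

$$
P\big(|\Phi_n(Y)\cap\Phi_n(Y')|\ge\kappa nm^2/N\big)\ge\kappa m^2/N. \tag{10}
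$$

By passing to subsets and changing constants, we may take $Y$ and $Y'$ disjoint and of size exactly $m$. Splitting two walks at a shared link gives

$$
\operatorname{Var}|\Phi_n(Y)|\le\sum_e\nu_eP(Y\to e)\Big(\sum_wP\big(e\to(w,n)\big)\Big)^2\le Cmn. \tag{11}
$$

The same bound holds for unrestricted walks, so $E|\xi_n|^2\le Cn$.

Fresh walks from a single node $y$ reach at least $\kappa$ nodes of layer $n$ on average. To see this, apply (c) to the site $(y,i)$, with $i$ a large constant. Any link born before step $0$ and used from there is alive in step $i$ and has $\tau>i$. By Eq. (3), forbidding these links lowers the mean by at most $C/i$. A fresh walk joins $(y,0)$ to $(y,i)$ with probability bounded below, and Harris's inequality combines the two connections.

Let $B_w$ be the set of nodes in layer $0$ joined to $(w,n)$ by fresh walks. By symmetry and time reversal, $E|B_w|\ge\kappa$, $P(B_w\neq\emptyset)\le C/n$ and $E|B_w|^2\le Cn$. Sizes outside $[\delta n,n/\delta]$ contribute at most $C\delta$ to $E|B_w|$. For a small fixed $\delta$, the set $G=\{w:\delta n\le|B_w|\le n/\delta\}\subset F_n$ therefore satisfies

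$$
E|G|\ge\kappa N/n,\qquad E|G|^2\le CN^2/n^2.
$$

By permutation invariance we may regard $Y$ and $Y'$ as uniformly random disjoint sets, independent of the links. Put $\rho=m/N$ and note that $\rho n\le1$. For $w\in G$, the set $B_w$ meets $Y$ with probability at least $\kappa\rho n$. Hence $E|\Phi_n(Y)|\ge\kappa m$, and Eq. (9) follows from Eq. (11) and Chebyshev's inequality.

Likewise, the number $I$ of $w\in G$ for which $B_w$ meets both $Y$ and $Y'$ has $EI\ge\kappa(N/n)(\rho n)^2=\kappa nm^2/N$. Given the links, $w$ and $w'$ are both counted with probability at most $C(\rho|B_w\cap B_{w'}|+\rho^2|B_w||B_{w'}|)^2$. Since $\sum_{w,w'}|B_w\cap B_{w'}|=\sum_y|\Phi_n(y)|^2$,

$$
EI^2\le C\rho^2n\cdot Nn+C\rho^4n^4E|G|^2\le Cn^2m^2/N.
$$

The Paley–Zygmund inequality now gives Eq. (10).

Repeating this attempt on many time scales makes a meeting almost certain. Let $a$ be large, with $e^{a^4}\le\sqrt N$. If $|Y|,|Y'|\ge\sqrt N/a$ and $\frac12\sqrt Na^{-5}\le n\le\sqrt Na^{-5}$, then

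$$
P\big(|\Phi_n(Y)\cap\Phi_n(Y')|<\sqrt N\,e^{-a^4}\big)\le C/a. \tag{12}
$$

To prove this, put $J=\lceil a^3\rceil$ and $u_i=\lfloor na^{-4i}\rfloor$ for $0\le i\le J$. All the $u_i$ are large. By Eq. (9), both $Y$ and $Y'$ have at least $\kappa\sqrt N/a$ fresh descendants in every layer $n-u_i$, except with probability $CJa^{-4}\le C/a$.

Trial $i<J$ starts fresh walks from these two sets in layer $n-u_i$. It succeeds if they have at least $\kappa u_i/a^2$ common descendants in layer $n-u_{i+1}$. Condition on the links born before the trial. If both sets have the stated size, Eq. (10) gives success with probability at least $\kappa/a^2$. The probability that the sizes are as stated and all trials fail is thus at most $e^{-\kappa a}$.

After the first success, apply Eq. (9) to the common descendants over the remaining $u_{i+1}$ steps. Except with probability $Ca^2u_{i+1}/u_i\le C/a^2$, they leave at least $\kappa u_J/a^2\ge\sqrt Ne^{-a^4}$ descendants in layer $n$. This proves Eq. (12).

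We now apply Eq. (12) backward in time. Redefine

$$
a_0=4^h,\qquad a_{j+1}=\exp(a_j^4),
$$

and let $h'$ be the largest index with $a_{h'}\le\Omega$. Since $a_{j+1}\ge e^{a_j}$ and $a_{j+1}^5\le\exp(a_j^5)$, we have $h-1-\ln^*(4^{5h})\le h'\le h$. Hence $h'/h\to1$. Put $s_j=\lfloor\sqrt Na_j^{-5}\rfloor$ for $j<h'$, and $s_{h'}=0$.

Take $2^{h'}$ sets in layer $s_0$, not necessarily distinct, each of size at least $\sqrt N/a_0$ and determined by the links alive in steps $\ge s_0$. Group them in pairs, and replace each pair by its common ancestors in layer $s_1$. Pair the new sets and continue down to layer $0$. In reversed time, a fresh walk from layer $s_j$ uses only links that die before step $s_j$. These are independent of the sets built so far, so Eq. (12) applies at each stage. The total failure probability is at most $C2^{h'}/a_0\to0$. Thus *whp at least $\sqrt N/a_{h'}\ge q$ sources are joined to every one of the original sets.*

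It remains to choose the sets. Now let $t_1=\lfloor\sqrt{Nh}\,2^{-h'/2}\rfloor$, so that $s_0=o(t_1)$. Consider the links alive in step $t_1$ that are joined disjointly to layers $s_0$ and $2t_1$, and let $W$ be the set of their sites in layer $t_1$. Every connection from layer $s_0$ to a layer beyond $2t_1$ can be routed through $W$. By Eq. (3), $E|W|\le CN/t_1^2\le C2^{h'}/h$, so whp $|W|\le2^{h'}$.

Call a site of $W$ *rich* if it has at least $\sqrt N4^{-h}$ ancestors in layer $s_0$. We take the ancestor sets of the rich sites as our sets. Then whp at least $q$ sources reach every rich site.

Suppose that a site $(v,t)$ with $t>2t_1$ has at least $z=\sqrt N2^{-h}$ ancestors in layer $s_0$. These reach it through at most $2^h$ sites of $W$, so it descends from a rich site. It therefore belongs to all $q$ clusters.

Let $X'_v$ count the times $t\in(2t_1,t_2]$ at which $(v,t)$ has this many ancestors. We have $z=o(t_1)$ and $\ln(t_2/2t_1)=(\frac12+o(1))h\ln2$. So (d) and time reversal give $EX'_v=(\gamma+o(1))h$. Moreover, $X'_v$ is at most the number of these times at which $(v,t)$ has any ancestor in layer $s_0$. By Eq. (5), shifted by $s_0$, that number divided by $h$ tends to $\gamma$ in mean square. Consequently

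$$
E\,|X'_v/h-\gamma|\to0. \tag{13}
$$

Whp $S_q\ge\sum_vX'_v=(\gamma+o(1))Nh$, which completes the proof of Eq. (2).

Why does an iterated logarithm appear? If the roughly $\sqrt N$ long-lived clusters were independent, with exponential tails on the scale $N$, the largest would have size $N\ln N$. In fact they are all assembled from the same few late branches, and a source can do better only by collecting more of them. Two given branches acquire a common ancestor at a rate that is uniform in the logarithm of time. Each round of pairing thus doubles the number of branches and costs one exponentiation of the time scale. After $h$ rounds a source has $2^h$ branches, which suffices to fill $F_t$ from about $t=\sqrt N2^{-h/2}$ onward. Summing $|F_t|\approx AN/t$ from there gives Eq. (2).

A cluster may contain the same node in many layers, and Ref. [2] estimated that the number of distinct nodes is of order $N$. Equation (13) shows more: the $q$ sources found above reach all but $o(N)$ nodes. The largest cluster does so too. Take $q=1$, with $t_1$ as in the upper bound. The largest cluster has only $o(Nh)$ sites outside $(t_1,t_2]$, so it contains a fraction at least $1-\varepsilon/2-o(1)$ of the $\sum_vX_v$ reached sites in that interval. By Eq. (5), it misses at most $(\varepsilon/2+o(1))N$ nodes, for every $\varepsilon>0$.

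The proof also applies when the walker must move in every step and consecutive layers are joined by independent one-way arcs, with Poisson mean $c/N$ for each ordered pair. This is the picture used in Ref. [2] to count distinct nodes. Each arc plays the role of a link with two sites. The tree in the notes becomes a Poisson Galton–Watson tree, and each piece is a single site. Then $c_*=1$ and $A=2$, so that $S_1=(\ln2+o(1))N\ln^*N$.

In summary, the largest critical cluster of a dynamic network has $(\gamma+o(1))N\ln^*N$ sites and reaches almost every node. The dynamics enters only through the threshold (1) and the amplitude $A$. The iterated logarithm and the ratio $\gamma/A=\frac12\ln2$ are the same for all the lifetime laws considered. The scale $N$ of Ref. [2] is approached as the rank $q$ approaches $\sqrt N$. Our result is consistent with the simulations reported there, since $\ln^*N=3$ for all $16\le N\le3\times10^6$. We have not treated longer waiting limits, retention that is redrawn in every step, or the optimal path.

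---

[1] P. Erdős and A. Rényi, Publ. Math. Inst. Hung. Acad. Sci. **5**, 17 (1960); D. Aldous, Ann. Probab. **25**, 812 (1997).

[2] R. Parshani, M. Dickison, R. Cohen, H. E. Stanley, and S. Havlin, arXiv:0901.4563; EPL **90**, 38004 (2010).

[3] M. Kivelä, J. Cambe, J. Saramäki, and M. Karsai, arXiv:1709.05647.

[4] A. Badie-Modiri, M. Karsai, and M. Kivelä, Phys. Rev. E **101**, 052303 (2020).

[5] A. Badie-Modiri, A. K. Rizi, M. Karsai, and M. Kivelä, arXiv:2107.01510 and arXiv:2110.07698; see also O. Henderson, M. Kivelä, and M. Karsai, arXiv:2608.06175.

[6] R. G. Dolgoarshinnykh and S. P. Lalley, J. Appl. Probab. **43**, 892 (2006).

[7] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960); J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985); M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

[8] The theorems of Kolmogorov and Yaglom state that a critical Galton–Watson process with offspring variance $\sigma^2\in(0,\infty)$ satisfies $nP(Z_n>\delta n)\to(2/\sigma^2)e^{-2\delta/\sigma^2}$ for each $\delta\ge0$. For proofs, and for the size-biased spine used below, see R. Lyons, R. Pemantle, and Y. Peres, Ann. Probab. **23**, 1125 (1995).

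[9] *The threshold.* We use two classical devices, the busy period of an infinite-server queue and the reduction of a multitype branching process to returns to one type.

The local limit of a cluster is a tree of *visits* (the coupling is given in [11]). A visit has a start time $t$ and a type $j\ge0$, meaning that its entry link stays alive in steps $t,\dots,t+j-1$. It has its own independent Poisson process of links, with on average $cr$ births per step. It occupies the times $t,\dots,t+j+H$, where $t+j+H$ is the first step $\ge t+j$ in which none of its own links is alive. Each own link $[b,d]$ that meets $[t,t+j+H)$ is *crossed* in step $s=\max(b,t)$, and starts a child at time $s+1$ with type $d-s$. The root has $t=j=0$.

By stationarity the law of $H$ does not depend on $j$. A step has no link with probability $e^{-c}$. Given this, the step $n$ later has none with probability $e^{-c(1-\alpha_n)}$. Decomposing at the first empty step gives

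$$
Ez^H=\Big[1+(1-z)\sum_{n\ge0}(e^{c\alpha_n}-1)z^n\Big]^{-1}.
$$

This is analytic at $z=1$, so $H$ has an exponential tail, and $EH=D$.

The crossed links fall into two classes. Those alive in step $t$ number $c$ on average. Their types have tail $\alpha_n$ and mean $R$. A link born later is crossed exactly when the visit still occupies its birth time, which depends only on earlier births. These links therefore number $cr(j+D)$ on average, and have type $\tau-1$. The mean matrix of the two classes is

$$
M=\begin{pmatrix}c&cr(R+D)\\ c&cr(1/r-1+D)\end{pmatrix}.
$$

Its Perron eigenvalue $\lambda$ increases strictly with $c$ and exceeds $c$. The condition $\det(1-M)=0$ is Eq. (1). On $(0,1)$ the left side of Eq. (1) decreases and the right side increases, so $\lambda=1$ exactly at $c_*$.

Cut the tree just before each visit of type $0$. The resulting *pieces* are independent and identically distributed, and they form a Galton–Watson tree. Let $Z$ be the number of offspring of a piece. Links of the first class have type $0$ with probability $r>0$. Removing type $0$ therefore strictly lowers the Perron eigenvalue, and growth within a piece is subcritical for $c$ near $c_*$.

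If $(x_1,x_2)$ is the right Perron vector of $M$, then $\varphi(j)=cx_1+cr(j+D)x_2$ is a positive eigenfunction of the mean offspring operator on types, with eigenvalue $\lambda$. Iterate this relation inside a piece. The remainder vanishes by subcriticality, which gives $EZ=1$ at $c_*$ and $EZ>1$ just above it. Since $P(Z=0)>0$ and survival is monotone in $c$, the threshold is $c_*$.

[10] *The critical tree.* Let $c=c_*$, and let $\Lambda$ be the total lifetime of the links crossed by the visits of a piece. Then $V=1+3\Lambda$ bounds the number of its visits and their children, and the number of its sites. It also bounds the distance in time from the start of the piece to any of its sites or to any point in the life of its links.

We show that $V$ has an exponential moment. Let $f(j)$ be the mean of $\Lambda$ when the first visit has type $j$. By subcriticality $f(j)\le C(1+j)$. For a visit of type $j$, let $U$ be the sum of $\tau+2f(j')\mathbf 1_{j'>0}$ over its crossed links, where $j'$ is the type of the child. At least $cr(1+j)$ links are crossed on average, so $EU\le2f(j)-cr(1+j)$.

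Each summand is at most $C\tau$. The links that meet $[t,t+j)$ give a compound Poisson sum with $O(j)$ terms on average. The remaining links give a sum with an exponential tail uniformly in $j$, because $H$ has one. By the Cauchy–Schwarz inequality, for small $\theta>0$,

$$
\ln Ee^{\theta U}\le\theta EU+C\theta^2(1+j)\le2\theta f(j).
$$

Induction over generations gives $Ee^{\theta\Lambda}\le e^{2\theta f(0)}$.

Let $\Pi_t$ count the pieces that start at time $t$. An expected sum over the pieces of one generation is an expectation along a spine of independent pieces, each biased by $Z$ and with one offspring marked [8]. The start times on the spine form a renewal process. Its increments are at least $1$, equal $1$ with positive probability, and have exponential tails. Call their mean $\mu$. The renewal theorem gives $\kappa\le E\Pi_t\le1$. Splitting pairs at their last common ancestor gives $E\Pi_t^2\le C(1+t)$. The mean number of visits that occupy any given time is at most $EV$.

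Put $\sigma^2=\operatorname{Var}Z$ and

$$
A=2\mu/\sigma^2.
$$

Let $n=\lfloor(1-\varepsilon)t/\mu\rfloor$. By Chernoff's bound along the spine, except with probability exponentially small in $t$, all pieces of generation $n$ start in $[(1-2\varepsilon)t,t]$ and no earlier piece occupies time $t$. Given the earlier pieces, $\Pi_t$ is then a sum of $Z_n$ independent terms, each of mean at least $\kappa$ and variance at most $C\varepsilon t$. If $Z_n>\delta n$, it exceeds $\kappa\delta n/2$ except with probability $C\varepsilon/\delta$. Using [8] and letting $\varepsilon\to0$, we obtain

$$
P(\text{the tree occupies time }t)\le\frac{A+o(1)}t,\qquad \lim_{\delta\to0}\liminf_{t\to\infty}\,tP(\Pi_t\ge\delta t)=A. \tag{14}
$$

Finally, let $\psi_n$ be the logarithmic moment generating function, at $\theta$, of the sum of $V$ over the first $n$ generations. As long as $\psi_n$ is small,

$$
\psi_{n+1}=\ln Ee^{\theta V+\psi_nZ}\le\psi_n+C\theta+C\psi_n^2.
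$$

For $\theta=\kappa/t^2$, induction gives $\psi_n\le2C\theta n$ for $n\le t+1$. Generations $0,\dots,t$ contain all sites up to time $t$. The $m$th moment of their number is thus at most $m!\,\theta^{-m}(e^{\psi_{t+1}}-1)\le C_mt^{2m-1}$.

[11] *Proof of (a)–(d).* Label the root by the source node, and give all other visits independent uniform labels. We build the cluster step by step. Each reached site $(v,s)$ has a *representative*, a visit with label $v$ that occupies time $s$. If $(v,s-1)$ was not reached, the representative starts at $s$.

In step $s$, examine the reached nodes in turn. Give each the links that its representative crosses in that step, with the labels of the children as their other ends. Discard loops, and discard links whose presence was already decided because one end was examined earlier in their life. This reveals the undecided links with the correct Poisson law. Indeed, a visit that starts at $s$ supplies all links alive in step $s$, while at a node examined in step $s-1$ only newborn links are undecided.

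The site $(v,s+1)$ is reached when $v$ is an end of a kept link that is alive in step $s$. The visit at that end of the link serves as its representative. The cluster is thus contained in the labelled image of the tree. For fixed $t$ the two agree whp up to time $t$, since the labels involved are whp distinct.

At $c=c_*$, the inclusion and note [10] give (a), (b) and the upper bound in (d). The term $e^{-\kappa t}$ in (a) comes from the root visit.

For the lower bounds, consider two pieces, possibly equal, with sizes $V,V'$ and start times at most $V+V'$ apart. Say that the first *clashes* if one of its visits, or a child of one, shares its label with a different visit of the second. Given the unlabelled tree, this has probability at most $VV'/N$.

Suppose that a piece does not clash and that its first site is reached. Then its visits are the representatives of their sites, and none of its links is discarded. So the pieces that start at time $t$ and have no clashing ancestor give distinct elements of $\xi_t$.

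To count the other pieces, use the spine. It has at most $t$ pieces, with sizes $V_i$, and at most $\sum_iV_i$ ordinary trees hang from it. Each such tree starts on average at most one piece at any time, so it contributes at most $CV_i^2/N$ to the probability that spine piece $i$ clashes. Spine piece $i'$ contributes at most $V_iV_{i'}/N$. Hence

$$
E(\Pi_t-|\xi_t|)^+\le\frac CN\,E\Big[\sum_{i<t}V_i^2\sum_{i<t}V_i\Big]\le\frac{Ct^2}N. \tag{15}
$$

This gives (c). For $t=o(\sqrt N)$, Markov's inequality gives $P(|\xi_t|\ge\delta t/2)\ge P(\Pi_t\ge\delta t)-o(1/t)$, and Eq. (14) completes (d).

It remains to pass to $c=c_*+O(N^{-1/2})$. The network with the smaller parameter is an independent thinning of the other, and the walks to $m$ sites within $t$ steps use at most $mt$ links. For $c>c_*$, the upper bounds therefore grow by at most the factor $(c/c_*)^{mt}=e^{O(mt/\sqrt N)}$, with $m=1$ for (a) and for $Q(t)$. For $c<c_*$, each element of $\xi_t$ survives the thinning with probability at least $(c/c_*)^t$, which adds $O(t/\sqrt N)$ to Eq. (15). The remaining inequalities follow by monotonicity in $c$.
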